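\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem*{thmp}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}{}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title[Capitulation for almost all quadratic fields]
{Capitulation of the $2$-ideal classes\\ of almost all quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be a quadratic field of discriminant $D$ and $\kk^*$ its genus
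field. We determine the capitulation kernel of $\kk^*/\kk$ for all $D$ outside
a set of density zero. It is the whole $2$-class group if $D>0$, and the group
of classes of order dividing $4$ if $D<0$. This kernel capitulates already in a
subfield of $\kk^*$ whose degree is of the order of $\log\log|D|$, and no
extension of $\kk$ does essentially better. In particular, for almost all real
quadratic fields, every ideal becomes principal in a proper subfield of the
Hilbert class field.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a number field, $C_k$ its class group, $C_{k,2}$ its $2$-class group
and $k^{(1)}$ its Hilbert class field. A class of $k$ \emph{capitulates} in an
extension if its ideals become principal there. By the principal ideal theorem,
all classes capitulate in $k^{(1)}$. The capitulation problem asks which classes
capitulate in the fields between $k$ and $k^{(1)}$, and in particular whether a
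field smaller than $k^{(1)}$ suffices for all of them.

By Suzuki \cite{Su}, at least $[L:k]$ classes capitulate in an unramified abelian
extension $L/k$. Terada \cite{Te} and Furuya \cite{Fu} proved capitulation
theorems for ambiguous classes in genus fields; for a quadratic field these
account for the classes of order $2$. Examples where all classes capitulate in a
proper subfield of $k^{(1)}$ were given by Heider and Schmithals \cite{HS},
Iwasawa \cite{Iw}, and Benjamin, Sanborn and Snyder \cite{BSS}. Exact kernels are
known in many families with few ramified primes, where the units can be
computed. Thus Azizi and Taous \cite{AT} showed, for primes $p\equiv1\bmod 8$,
that the norm of the fundamental unit of $\QQ(\sqrt{2p})$ decides whether two or
four classes of $\QQ(\sqrt{2p},\sqrt{-1})$ capitulate in its genus field; see also
\cite{AZT}.

Gras \cite{Gr} and Kurihara \cite{Ku} proved that the classes of a real abelian
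field capitulate in some abelian field, but this requires new ramified primes.
Schoof and Washington \cite{SW} asked which classes of a quadratic field of
discriminant $D$ capitulate in $\QQ(\zeta_{|D|})$. They showed that such classes
have order dividing $4$ when $D<0$, and they observed numerically that
capitulation is much more common when $D>0$.

Here we solve the capitulation problem in the genus field for a typical
quadratic field. The words \emph{almost all} refer to natural density, with the
fields ordered by $|D|$.

\begin{thmp}
Let $\kk$ be the quadratic field of discriminant $D$ and $\kk^*$ its genus field.
Let $\kappa$ be the group of classes of $\kk$ which capitulate in $\kk^*$, and let
$\xi(D)$ be any function tending to infinity with $|D|$.
\begin{enumerate}
\item For almost all $D>0$ we have $\kappa=C_{\kk,2}$.
\item For almost all $D<0$ we have $\kappa=C_\kk[4]$, and this is also the
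capitulation kernel of $\QQ(\zeta_{|D|})/\kk$.
\item For almost all $D$, the group $\kappa$ capitulates in a field
$L\subseteq\kk^*$ with
$$[L:\kk]\le\xi(D)\log\log|D|,$$
and every extension of $\kk$ in which $\kappa$ capitulates, ramified or not, has
degree at least $\frac13\log\log|D|$.
\item For almost all $D>0$, and for a set of $D<0$ of density $0.6274\ldots$, all
ideals of $\kk$ become principal in a subfield of $\kk^{(1)}$ of index at least
$(\log|D|)^{\log2-o(1)}$.
\end{enumerate}
\end{thmp}

For comparison, $[\kk^*:\kk]$ is usually $(\log|D|)^{\log2+o(1)}$. For the remaining
imaginary fields, which have classes of order $8$, we do not decide whether (4)
holds. The main step is Theorem \ref{T:bounded}. It treats all subfields of
$\kk^*$ of bounded degree at once, and shows that a single class of bounded order
needs only an extension of bounded degree. It also gives the capitulation kernel
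of the absolute genus field of $\QQ(\sqrt d,\sqrt{-1})$ for almost all odd $d$
(Corollary \ref{C:dir}).

We compute no units. Section \ref{S:class} reduces capitulation to a question
about the R\'edei matrices of all the quadratic subfields of $\kk^*$. It uses a
presentation in the style of Koch \cite{Ko} and the free differential calculus,
as in \cite{Mo}. As in Smith's work \cite{Sm}, information passes between the
quadratic fields at the vertices of a cube, but here all the vertices lie in one
genus field. R\'edei matrices have been treated as random matrices since Gerth
\cite{Ge}. We need the joint behaviour of many of them, with an exponentially
small probability of failure, and this is the subject of Sections \ref{S:random}
and \ref{S:factors}. Smith's theorem is used only to bound the order of
$C_{\kk,2}^2$ and to compute the density in (4).

We use the following notation. Write $D=\prod_{i\in V}d_i$ as a product of prime
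discriminants, where $V=\{1,\dots,n\}$ and the primes $p_i\mid d_i$ increase with
$i$. If some $d_i$ equals $-4$, its index is called $o$; otherwise all references
to $o$ are to be ignored. Put $\Omega=\QQ(\sqrt{d_1},\dots,\sqrt{d_n})$ and let
$\Omega^+$ be its maximal real subfield. Then $\kk^*=\Omega$ if $D<0$ and
$\kk^*=\Omega^+$ if $D>0$. Narrow class groups are denoted by $C^+$.

Subsets of $V$ are identified with vectors of $\FF^V$, the standard basis is
$(\ee_i)$, and $u\cdot z$ is the usual scalar product. Put $\epsilon_i=1$ if $d_i<0$
and $\epsilon_i=0$ otherwise, and let $\epsilon(J)=\epsilon\cdot J\in\FF$. We call $J$
\emph{real} if $\epsilon(J)=0$, that is, if $d_J=\prod_{i\in J}d_i$ is positive.
A \emph{flat} is an affine subspace of $\FF^V$.

\section{Preliminary results}
We shall use three known results. Put $\omega_r=\prod_{j=1}^r(1-2^{-j})$.

\begin{thm}[{\cite[Theorem 1.12]{Sm}}]\label{T:smith}
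As $\kk$ runs through the real, or the imaginary, quadratic fields, the group
$C_{\kk,2}^2$ has a limiting distribution, which is a probability measure on the
finite abelian $2$-groups. The imaginary fields of $4$-rank $r$ and $8$-rank $0$
have density $2^{-r^2}\omega_\infty/\omega_r$.
\end{thm}

\begin{prop}[{\cite[Section 4]{SW}}]\label{P:SW}
If $D<0$, a class of $\kk$ which capitulates in $\QQ(\zeta_{|D|})$ has order
dividing $4$.
\end{prop}

\begin{prop}[{\cite[Lemma 4]{HB}}]\label{P:HB}
Let $|\alpha_p|,|\beta_q|\le1$. Uniformly in $x$, the sum of
$\alpha_p\beta_q\left(\frac pq\right)$ over the odd primes $p\in(M,2M]$,
$q\in(N,2N]$ with $pq\le x$ is $O(MN\min(M,N)^{-1/32})$.
\end{prop}

Define $R_{il}\in\FF$ by $(-1)^{R_{il}}=\bigl(\frac{d_l}{p_i}\bigr)$ for $i\ne l$, and
put $R_{ii}=0$. Write $R(A,B)=\sum_{i\in A,\,l\in B}R_{il}$. If
$p_t\equiv3\bmod4$, quadratic reciprocity gives
$(-1)^{R_{it}}=\bigl(\frac{p_i}{p_t}\bigr)$ for $i\neq t$, and
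\begin{equation}\label{E:rec}
R(t,z)=R(z\setminus o,t)+\epsilon(z\setminus t)\qquad(z\subseteq V).
\end{equation}
The R\'edei map $\delta_J$ of $\FF^J$ and its transpose $\partial_J$ are given by
\begin{equation}\label{E:redei}
(\delta_Jz)_l=R(z,l)+z_lR(l,J),\qquad(\partial_Ja)_l=R(l,a)+a_lR(l,J)\qquad(l\in J).
\end{equation}
Since $\partial_JJ=0$, every set $\delta_Jz$ has even cardinality. We call $J$
\emph{regular} if it is real and $\ker\delta_J$ has dimension one, and we then
write $v_J$ for the generator of this kernel. In classical terms,
$\QQ(\sqrt{d_J})$ has narrow $4$-rank zero and $v_J$ is its principal factor.

Choose $D$ uniformly among the fundamental discriminants with $|D|\le x$. Put
$$\lambda=\log\log x,\quad y=\exp(\lambda^3),\quad Z=\{i:p_i\le y\},\quad
\Pi=\{t\notin Z:\epsilon_t=1\}.$$
The \emph{frame} of $D$ consists of $n$, the $d_i$ with $i\in Z$, and the
$\epsilon_t$ and $R_{it}$ with $i\in Z$, $t\notin Z$.

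\begin{lem}\label{L:model}
Fix $0<\beta<1$ and let $x\to\infty$.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$ we have $|n-\lambda|\le\beta\lambda$,
$|Z|\le4\log\lambda$, $\bigl||\Pi|-n/2\bigr|\le\beta n$, and
$|\sum_{t\in\Pi}(-1)^{R(z,t)}|\le\beta n$ for all nonempty $z\subseteq Z$.
\item[(b)] Up to an error $o(1)$ in total variation, the $R_{il}$ with $i<l$ outside
$Z$ are independent and uniform, given the frame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first two bounds follow from Tur\'an's inequality. They imply that
$a=\prod_{i\in Z}|d_i|$ is at most $Q=\exp(\lambda^4)$. As $\beta$ is arbitrary, it is
enough to show that $|\sum_{t\notin Z}\psi(p_t)|\le\beta\lambda$ for the characters
$\psi=\bigl(\frac{\pm b}{\cdot}\bigr)$, where $b\mid a$ is squarefree and $\pm b\ne1$.

By the theorem of Landau and Page, at most one quadratic character of conductor
at most $4Q$ has a zero in $[1-c/\log Q,1]$. Its conductor tends to infinity, so
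it occurs for only $o(x)$ discriminants. For the other $\psi$, the prime number
theorem gives $\sum_{y<p\le x}\psi(p)/p\ll\log\lambda$. Let $m\le x/a$ run through
the squarefree integers with no prime factor up to $y$. By
\cite[Theorem 01]{HT},
$$\sum_m\exp\Bigl(\pm\frac\beta2\sum_{p\mid m}\psi(p)\Bigr)\ll
\frac xa\,\lambda^{O(1)}e^{\beta^2\lambda/4}.$$
So the required bound fails for $\ll(x/a)\lambda^{O(1)}e^{-\beta^2\lambda/4}$ values
of $m$. For each $a$ there are $\lambda^{O(1)}$ characters, and
$\sum1/a\ll\lambda^3$.

(b) Discard the $o(x)$ discriminants which have $n>2\lambda$, or two prime factors
larger than $y$ in one interval $(2^j,2^{j+1}]$. Fix a frame and a nonempty set of
pairs $i<l$ outside $Z$. Sum the product of the corresponding $(-1)^{R_{il}}$ over
the $D$ with this frame. To estimate the sum, choose one of the pairs, fix the
dyadic intervals of its two primes, fix all the other primes, and apply
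Proposition \ref{P:HB}. The total is $\ll(x/a)(\log x)^3y^{-1/32}$. For given $a$
there are $\exp(O(\lambda^2))$ frames and sets of pairs. Hence the absolute values
of all the nontrivial Fourier coefficients add up to $o(x)$.
\end{proof}

We may therefore compute probabilities in the following model: a frame
satisfying (a) is fixed, with $\beta$ as small as we wish, and the entries in (b)
are exactly independent and uniform. A property which has probability $1-o(1)$ in
this model, uniformly in the frame, holds for almost all $D$.

\begin{lem}\label{L:E}
For every $q$ there is $\eta>0$ such that the following holds for almost all $D$.
If $|X|\le\eta n$ and $z_1,\dots,z_r\subseteq X$ are linearly independent, with
$r\le q$, then $(R(z_1,t),\dots,R(z_r,t))$ takes each value in $\FF^r$ for at least
$2^{-r}n/3$ indices $t\in\Pi\setminus X$.
\end{lem}

\begin{proof}
Take $\beta$ small in terms of $q$. It is enough to have
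$|\sum_{t\in\Pi\setminus z}(-1)^{R(z,t)}|\le\beta n$ for all nonempty $z$ with
$|z|\le\eta n$, where $\eta\le\beta$. For $z\subseteq Z$ this is Lemma
\ref{L:model}(a). Otherwise the signs are independent and uniform, and the bound
fails with probability at most $2e^{-\beta^2n/2}$ by Hoeffding's inequality. If
$\eta$ is small, the sum of these probabilities is $o(1)$.
\end{proof}

\section{The $2$-class groups of the subfields of $\Omega$}\label{S:class}
In this section $D$ is arbitrary. Let $\Delta=\Gal(\Omega/\QQ)$, and let $\chi_J$ be
the character of $\QQ(\sqrt{d_J})$. A subfield $L$ of $\Omega$ corresponds to the
subspace $\CC_L=\{J:\sqrt{d_J}\in L\}$ of $\FF^V$.

Let $\widetilde\Omega$ be the maximal $2$-extension of $\Omega$ unramified at the
finite primes, and let $\Gamma=\Gal(\widetilde\Omega/\QQ)$. Choose a prime of
$\widetilde\Omega$ above each $p_i$. Its inertia group is generated by an involution
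$x_i$. Its decomposition group is generated by $x_i$ and a Frobenius element $y_i$,
which commutes with $x_i$ and which we take to fix $\sqrt{d_i}$. The $x_i$ generate
$\Gamma$, and they map to a basis of $\Delta$. Let $\G$ be the free pro-$2$ product of
the groups $\langle x_i\rangle$. Lift $y_i$ to $\G$ and put
$r_i=x_iy_ix_i^{-1}y_i^{-1}$.

\begin{lem}\label{L:pres}
The kernel of $\G\to\Gamma$ is the closed normal subgroup generated by the $r_i$.
\end{lem}

\begin{proof}
Otherwise $\G$ has a quotient $\Gamma_1$ which is a central extension of $\Gamma$ by
$\{\pm1\}$ and in which the $r_i$ are trivial. This extension does not split,
because $\Gamma_1$ has $n$ generators.

At $p_i$, the map $G_\QQ\to\Gamma$ factors through the Galois group
$\ZZ/2\times\ZZ_2$ of the compositum of $\QQ_{p_i}(\sqrt{d_i})$ with the unramified
$\ZZ_2$-extension. It lifts to $\Gamma_1$ on this group, since $x_i^2=r_i=1$ in
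$\Gamma_1$. At the other finite primes it has an unramified lift. Thus the
obstruction in $\operatorname{Br}(\QQ)[2]$ vanishes at all finite primes, hence
vanishes, and there is a global lift. After twisting by a quadratic character,
we may assume that it agrees with the local lifts on all inertia groups. The
field it cuts out is then unramified over $\Omega$ at the finite primes. So the
lift factors through $\Gamma$ and splits the extension, a contradiction.
\end{proof}

Put $\M=\bigoplus_{J\subseteq V}\ZZ_2^J$ and $\M_L=\bigoplus_{J\in\CC_L}\ZZ_2^J$. We
write $[z,J]$ for the vector $z$ placed in the summand $J$. If $\Phi$ is a flat
whose members all contain the support of $z$, we put
$[z,\Phi]=\sum_{J\in\Phi}[z,J]$. For $\zeta=\sum[z_J,J]$ and $g\in\Delta$ let
$\hat\zeta(g)=\sum\chi_J(g)z_J\in\ZZ_2^V$, and define
$$\M^\nu=\{\zeta\in\M:\hat\zeta(g)\in2^\nu\ZZ_2^V\text{ for all }g\},\qquad
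\M_L^\nu=\M_L\cap\M^\nu .$$
Let $\Mb=\M/2\M$, and let $\Mb^\nu$ be the image of $\M^\nu$ in $\Mb$.

\begin{lem}\label{L:flat}
Let $H=J_0+\langle T_1,\dots,T_q\rangle$ be a flat of dimension $q$ whose members
contain $i$. For $B\subseteq\{1,\dots,q\}$ put $\Phi_B=J_0+\langle T_b:b\in B\rangle$.
\begin{enumerate}
\item[(a)] The $[\ee_i,\Phi_B]$ form a basis of $\bigoplus_{J\in H}\ZZ_2[\ee_i,J]$. The
expansion of $[\ee_i,J_0+\sum_{b\in B'}T_b]$ involves only sets $B\subseteq B'$.
\item[(b)] The element $\sum c_B[\ee_i,\Phi_B]$ lies in $\M^\nu$ if and only if
$2^\nu\mid2^{|B|}c_B$ for all $B$. Its reduction lies in $\Mb^\nu$ if and only if
$c_B$ is even whenever $|B|<\nu$.
\end{enumerate}
In particular $[z,\Phi]\in\M^\nu$ when $\dim\Phi\ge\nu$, and an element of $\Mb^\nu$
supported on $\CC_L$ lifts to $\M_L^\nu$.
\end{lem}

\begin{proof}
Part (a) is M\"obius inversion. The $i$-th coordinate of the transform of the
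element in (b) is $\chi_{J_0}(g)\sum2^{|B|}c_B\prod_{b\in B}u_b$, where the
$u_b=\frac12(1+\chi_{T_b}(g))$ run independently through $\{0,1\}$. This proves the
first assertion of (b). For the second, extend the basis $(T_b)$ so that $H$
becomes the flat of all sets containing $i$. The conditions defining $\M^\nu$ concern
each index $i$ separately, so the last statements follow.
\end{proof}

Let $c_J:\G\to\ZZ_2^J$ be the continuous cocycle determined by
$$c_J(gh)=c_J(g)+\chi_J(g)c_J(h),\qquad c_J(x_i)=\ee_i\ \ (i\in J),\qquad
c_J(x_i)=0\ \ (i\notin J).$$
For each $g$ there are elements $f_l(g)\in\ZZ_2[\Delta]$ such that
$c_J(g)_l=\chi_J(f_l(g))$ for all $J\ni l$. This coordinate is odd exactly when $g$
moves $\sqrt{d_l}$, and the coordinates of $c_J(g)$ add up to
$\frac12(1-\chi_J(g))$. We have $c_J(r_i)=0$ for $i\notin J$. For $i\in J$ we have
$c_J(r_i)=2\delta_J\ee_i$, where
$$\delta_J\ee_i=\tfrac12(1-\chi_J(y_i))\,\ee_i-c_J(y_i).$$
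This defines an endomorphism of $\ZZ_2^J$ which lifts the map \eqref{E:redei}. Let
$\delta=\bigoplus\delta_J$, acting on $\M$. For $i\in J$ and any $l\in V$, the $l$-th
coordinate of $2\delta_J\ee_i$ is the value of $\chi_J$ at
$1_{i=l}(1-y_i)-(1-x_l)f_l(y_i)$. This element of $\ZZ_2[\Delta]$ does not depend on
$J$, and therefore
\begin{equation}\label{E:shift}
\delta\M^\nu\subseteq\M^{\nu-1}.
\end{equation}
The coordinates of $\delta_J\ee_i$ add up to zero, so $\delta_J$ is singular over
$\ZZ_2$. Hence, \emph{if $J$ is regular, $v_J$ lifts to a vector of $\ZZ_2^J$ killed by
$\delta_J$.}

\begin{prop}\label{P:class}
For every subfield $L\subseteq\Omega$ of degree $2^m\ge2$ there is an injection
$$C^+_{L,2}\longrightarrow\M_L^{m-1}/2\delta\M_L^{m-1}.$$
Under these injections, the extension of classes from $F$ to $L\supseteq F$ is
induced by multiplication by $[L:F]$.
\end{prop}

\begin{proof}
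Consider the elements $\sum_{J\in\CC_L,\,J\ni i}\chi_J(g)[\ee_i,J]$, for $i\in V$ and
$g\in\Delta$. They lie in $\M_L^{m-1}$, since the sum of a character over a flat of
dimension $m-1$ is $0$ or $\pm2^{m-1}$. Conversely, they span every
$\zeta\in\M_L\otimes\QQ$ whose transform is divisible by $2^{m-1}$. Indeed, in the
inversion formula
$(z_J)_i=2^{-m}\sum_{g\in\Gal(L/\QQ)}\hat\zeta(g)_i\chi_J(g)$ the terms $g$ and $gx_i$
are equal when $i\in J$.

Let $\G_L$ be the kernel of $\G\to\Gal(L/\QQ)$. Then $c=(c_J)_{J\in\CC_L}$ is a
homomorphism $\G_L\to\M_L^{m-1}$. Its coordinates span
$$\operatorname{Hom}(\G_L,\QQ_2)=\bigoplus_{J\in\CC_L}H^1(\G,\QQ_2(\chi_J)),$$
because a cocycle for $\chi_J$ vanishes at $x_i$ when $i\notin J$. So the kernel of $c$
on $\G_L^{\rm ab}$ is the torsion subgroup. By the Kurosh subgroup theorem
\cite[(4.2.1)]{NSW}, this subgroup is generated by the conjugates of the $x_i$ which
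lie in $\G_L$. By class field theory and Lemma \ref{L:pres}, $C^+_{L,2}$ is therefore
the quotient of $c(\G_L)$ by the elements
$c(gr_ig^{-1})=(\chi_J(g)c_J(r_i))_J$. These span $2\delta\M_L^{m-1}$.

Extension of classes corresponds to the transfer $\G_F^{\rm ab}\to\G_L^{\rm ab}$. If
$J\in\CC_F$, then $c_J$ is a homomorphism on $\G_F$, and the transfer multiplies its
value by $[L:F]$. If $J\in\CC_L\setminus\CC_F$, conjugation by some element of $\G_F$
changes the sign of $c_J$ on $\G_L$. It fixes the image of the transfer, so $c_J$
vanishes on that image.
\end{proof}

\begin{cor}\label{C:crit}
Let $F\subseteq\Omega$ have degree $2^m\ge2$, and consider a narrow class of $F$ of
order dividing $2^e$, where $e\ge1$. Put $\nu=e+m-1$. There is an element
$\alpha\in\M_F$ with $\delta\alpha\in\M^{\nu-1}$ and with the following property. The
class is trivial in $C_L^+$ whenever $F\subseteq L\subseteq\Omega$ and
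$$\alpha\in(\M_L\cap\ker\delta)+\M^\nu .$$
\end{cor}

\begin{proof}
Represent the class by $\gamma\in\M_F^{m-1}$, and write $2^e\gamma=2\delta\alpha$ with
$\alpha\in\M_F^{m-1}$. Then $\delta\alpha\in\M^{\nu-1}$. Under the hypothesis,
$\delta\alpha=\delta\varphi$ for some $\varphi\in\M_L^\nu$. If $[L:\QQ]=2^M$, the
extended class is represented by $2^{M-m}\gamma=2\delta(2^{M-m-e}\varphi)$. The
transform of $2^{M-m-e}\varphi$ is divisible by $2^{M-1}$. By the first paragraph of
the last proof, this element lies in $\M_L^{M-1}$.
\end{proof}

\section{Simultaneous singularity of random matrices}\label{S:random}
Let $X=X_0\sqcup P_1\sqcup P_2$ be a finite set, with $|P_1|=|P_2|=h$. Let $\pi_1$ and
$\pi_2$ be the coordinate projections of $\FF^X$ onto $E_1=\FF^{P_1}$ and
$E_2=\FF^{P_2}$. For an $X\times X$ matrix $N$, let $N_{11}$ and $N_{22}$ be the blocks
$P_1\times P_1$ and $P_2\times P_2$. Let $W_0$ be the space of vectors which are constant
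on $P_1$ and on $P_2$. For a subspace $W$, let $\mathcal S_W$ be the space of symmetric
matrices which are supported on $(P_1\times P_2)\cup(P_2\times P_1)$ and kill $W$.

\begin{prop}\label{P:random}
There is an absolute constant $0<c_0<\frac12$ with the following property. Let $h$
be large, and let $|X_0|\le c_0h$ and $\ell\le c_0h$. Suppose that the $2\ell$ matrices
$N_1,\dots,N_\ell,N_1^T,\dots,N_\ell^T$ over $\FF$ satisfy these conditions:
\begin{enumerate}
\item[(a)] each of them is injective on $W_0$;
\item[(b)] the blocks $P_1\times P_1$ and $P_2\times P_2$ of the difference of any two of
them have rank at least $h/4$.
\end{enumerate}
If $S$ is uniform in $\mathcal S_{W_0}$, the probability that all of
$N_1+S,\dots,N_\ell+S$ are singular is at most $2(3/4)^\ell$.
\end{prop}

\begin{proof}
More generally, replace $W_0$ by any subspace $W\supseteq W_0$ which is stable under
$\pi_1$ and $\pi_2$. Put $d=\dim W$ and $\vartheta=1-\omega_\infty<3/4$. We prove by
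induction on $\ell\le h$ that the probability differs from $\vartheta^\ell$ by at most
\begin{equation}\label{E:ind}
K^\ell\,2^{2d-h/1000},
\end{equation}
where $K\ge1$ is absolute. This gives the proposition if $c_0$ is small. The claim is
trivial if $\ell=0$ or $d\ge h/2000$, so we exclude these cases.

Put $N=N_\ell$. Condition (b), applied to a matrix and its transpose, shows that the
two blocks of each of our matrices have rank at least $h/8$. Let $Z_j$ be the
number of linearly independent $j$-tuples in $\ker(N+S)$. Put
$$\mu_j=(-1)^{j-1}2^{j(j-1)/2}/|\mathrm{GL}_j(\FF)|,\qquad j_0=\lceil\sqrt h/20\rceil .$$
Then $|\mu_j|\le4\cdot2^{-j^2/2}$, and $\sum_{j\ge1}\mu_j=\vartheta$ by Euler's identity.
For $r\geq1$ the Gaussian binomial coefficients satisfy
$\sum_{j<j_0}(-1)^j2^{\binom j2}\binom rj_2=\pm2^{\binom{j_0}2}\binom{r-1}{j_0-1}_2$, so
\begin{equation}\label{E:mob}
\Bigl|1_{N+S\text{ singular}}-\sum_{1\le j<j_0}\mu_jZ_j\Bigr|\le|\mu_{j_0}|Z_{j_0}.
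\end{equation}

Fix $j\le j_0$. Call the \emph{weight} of an independent tuple $(a_1,\dots,a_j)$ the
probability that it lies in $\ker(N+S)$. The matrix $S$ amounts to a uniform bilinear
form on $E_1/\pi_1W\times E_2/\pi_2W$. Let $h_1,h_2\ge h-d$ be the dimensions of these
two quotients. The kernel of $N+S$ lies in $A=(N^TW)^\perp$. By (a), we have
$\dim A=h_1+h_2$, and the kernel meets $W$ trivially.

Suppose that the images of the tuple in the two quotients have ranks $j-f_1$ and
$j-f_2$. Its weight is then at most $2^{j^2-(j-f_1)h_2-(j-f_2)h_1}$. A kernel vector $a$
with $\pi_2a\in W$ satisfies $\pi_1Na=0$, and at most $2^{d+7h/8}$ vectors have these two
properties. The same holds with $1$ and $2$ exchanged. After a change of basis of the
tuple, we see that at most
$$2^{j^2+(f_1+f_2)(d+7h/8)+(j-f_1-f_2)(h_1+h_2)}$$
such tuples have nonzero weight. Their total weight is thus at most
$2^{2j^2+(f_1+f_2)(2d-h/8)}$. Hence the tuples with $f_1+f_2>0$ have total weight
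$O(2^{-h/20})$.

A tuple in $A^j$ with $f_1=f_2=0$ has weight $2^{j^2}|A|^{-j}$ if it satisfies the $j^2$
compatibility equations
$$(\pi_1a_s)\cdot Na_{s'}+(\pi_2a_{s'})\cdot Na_s=0\qquad(1\le s,s'\le j),$$
and it has weight zero otherwise. Consider a nontrivial linear combination of the
left sides, as a quadratic form on $(\FF^X)^j$. Its polar form has one of $N_{11}$,
$N_{11}^T$, $N_{11}+N_{11}^T$ as a block. On $A^j$ the polar form therefore has rank at
least $h/8-2d$, and the quadratic form has bias at most $2^{d-h/16}$. Moreover, all but
a proportion $2^{j+1+2d-h}$ of $A^j$ has $f_1=f_2=0$. It follows that these tuples have
total weight $1+O(2^{-h/20})$.

Condition on such a tuple lying in the kernel. Then $S=S_0+S'$, where $S_0$ is fixed
and $S'$ is uniform in $\mathcal S_{W'}$. Here $W'$ is spanned by $W$ and the vectors
$\pi_1a_s,\pi_2a_s$, and it has dimension $d+2j$. Let $M$ run through the $2\ell-2$
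remaining matrices. The matrices $M+S_0$ still satisfy (b). If one of them is not
injective on $W'$, it kills a vector $\pi_1a+\pi_2a'+w$, where $w\in W$ and $a,a'$ are
linear combinations of the $a_s$, not both trivial. Projecting to $E_1$, we obtain
$$\pi_1\bigl(M(\pi_1a+\pi_2a'+w)+Na'\bigr)=0.$$
Fix $M$, $w$ and the coefficients of the two combinations. Adding $b\in A\cap E_1$ to an
$a_s$ which occurs in $a$ or $a'$ changes the left side by $M_{11}b$, $N_{11}b$ or
$(M+N)_{11}b$. So the equation holds for a proportion at most $2^{d-h/8}$ of $A^j$. The
tuples for which (a) fails on $W'$ thus have total weight at most
$2\ell\cdot2^{j^2+2j+2d-h/8}=O(2^{-h/20})$.

The induction hypothesis applies to all the other tuples. Let $\mathcal E$ be the event
that $N_1+S,\dots,N_{\ell-1}+S$ are singular. We have shown that $\mathbb E Z_j=O(1)$ and
$$\mathbb E(Z_j1_{\mathcal E})=\vartheta^{\ell-1}+O\bigl(K^{\ell-1}2^{2d+4j-h/1000}\bigr).$$
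Since $\sum|\mu_j|2^{4j}$ converges and $\sum_{j\ge j_0}|\mu_j|=O(2^{-h/800})$, inequality
\eqref{E:mob} gives \eqref{E:ind}.
\end{proof}

\section{The principal factors of the real quadratic subfields}\label{S:factors}
We now apply Proposition \ref{P:random} to R\'edei matrices. Let
$X=X_0\sqcup P_1\sqcup P_2\subseteq V$, where $P_1,P_2\subseteq\Pi$ have $h$ elements, $h$
is large, and $|X_0|\le c_0h$. Let $U$ be the space of vectors of $W_0$ which vanish on
$P_2$.

Let $J$ be real, with $P_1\cup P_2\subseteq J\subseteq X$. Let $z\in W_0$ and $a\in U$ be
contained in $J$, and let $c$ be the value of $z$ on $P_2$. Then
$z'=z+c(J\setminus o)$ lies in $U$, and \eqref{E:rec} gives
\begin{equation}\label{E:P2}
(\delta_Jz)_t=R(z',t)+c,\qquad(\partial_Ja)_t=R(a\setminus o,t)+\epsilon(a)\qquad(t\in P_2).
\end{equation}

\begin{lem}\label{L:trial}
Condition on all entries of $R$ except those between $P_1$ and $P_2$, and also on the
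row and column sums of that block. Let $u\in\FF^X$, and let $\mathcal J$ be a family of at
most $c_0h$ real sets $J$ with $P_1\cup P_2\subseteq J\subseteq X$. Suppose that for all
distinct $J,J'\in\mathcal J$:
\begin{enumerate}
\item[(i)] $R(t,J+J')$ takes each value at least $h/3$ times on $P_1$ and on $P_2$;
\end{enumerate}
and that for all $J\in\mathcal J$:
\begin{enumerate}
\item[(ii)] no nonzero $z\in W_0$ with $z\subseteq J$ satisfies $\delta_Jz=0$ and
$u\cdot z=0$;
\item[(iii)] $u\cap J\ne\emptyset$, and no nonzero $a\in U$ with $a\subseteq J$ satisfies
$\partial_Ja\in\{0,u\cap J\}$.
\end{enumerate}
Then, with conditional probability at least $1-2(3/4)^{|\mathcal J|}$, some
$J\in\mathcal J$ is regular and satisfies $u\cdot v_J=1$.
\end{lem}

\begin{proof}
Fix $i\in P_1$. For $z\in\FF^X$ put
$$N_Jz=\delta_J(z\cap J)+\bigl(u\cdot(z\cap J)\bigr)\ee_i+(z\setminus J).$$
The image of $\delta_J$ consists of sets of even cardinality. So $N_J$ is nonsingular
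exactly when $J$ is regular and $u\cdot v_J=1$. The remaining randomness adds the same
uniform element of $\mathcal S_{W_0}$ to all the $N_J$.

By (ii), $N_J$ is injective on $W_0$. Suppose that $N_J^Ta=0$ with $a\in W_0$, and let $c$
be the value of $a$ on $P_2$. Then $a\subseteq J$ and $\partial_J(a+cJ)=a_i(u\cap J)$. By
(iii) we get $a=cJ$ and $a_i=0$, so $a=0$.

On each of the blocks $P_1\times P_1$ and $P_2\times P_2$, the matrix $N_J+N_{J'}$ is
diagonal, with entries $R(t,J+J')$. On the same blocks, by reciprocity, $N_J+N_{J'}^T$
differs by a matrix of rank at most $3$ from the diagonal matrix with entries
$1+R(t,J+J')$. This includes the case $J=J'$. So Proposition \ref{P:random} applies.
\end{proof}

\begin{prop}\label{P:span}
There is an absolute constant $c_2$ such that, for almost all $D$, there is a subspace
$\CC$ of real sets with $|\CC|\le c_2n$ for which the vectors $v_J$, with $J\in\CC$
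regular, span $\FF^V$.
\end{prop}

\begin{proof}
Choose $0<c_1\le c_0$ such that $2(3/4)^{\lfloor c_0h\rfloor}\le2^{-c_1h}$ for large $h$.
Choose an integer $q$ with $(q-1)c_1\ge4$, and put $h=\lfloor n/3q\rfloor$. Using only the
frame, choose disjoint subsets $\Pi_0,B_1,\dots,B_q$ of $\Pi$ with
$|\Pi_0|=\lceil\log_2n\rceil+2$ and $|B_j|=h$. By Lemma \ref{L:model}(a), we can place at
most $|Z|+1$ suitable indices in $B_2$ so that $R(z,\cdot)$ is nonconstant on $B_2$ for
all nonempty $z\subseteq Z$. Cut the rest of $V$ into a bounded number of sets $I_j$ with
at most $c_1h/2$ elements. Let $\CC$ consist of the real sets which are unions of some
$B_j$, some $I_j$ and a subset of $\Pi_0$. Then $|\CC|\ll n$.

We consider the triples $(P_1,P_2,I)$ of two kinds: $(B_i,B_j,\emptyset)$ with $i<j$, and
$(B_1,B_2,I_j)$. For each of them put $X_0=I\cup\Pi_0$. There are at least $2n$ real sets
$J=P_1\cup P_2\cup I\cup T$ with $T\subseteq\Pi_0$. Condition on all entries except those
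between different $B_j$, and on the row and column sums of these blocks. With
probability $1-o(1)$, every triple has two properties: (i) holds, by Hoeffding's
inequality, and $R(z,\cdot)$ is nonconstant on $P_2$ for all nonzero $z\in U$. By
\eqref{E:P2}, condition (ii) then holds for every $u$. Also, the restriction of
$\partial_Ja$ to $P_2$ is independent of $J$ and determines $a\in U$.

Let $u\in\FF^X$ be nonzero. For a triple of the second kind, assume that $u$ vanishes
on $P_2$. Condition (iii) can fail at $J$ only if $a\subseteq J$ and
$\partial_Ja=u\cap J$, where $a\in U$ is determined by the restriction of $u$ to $P_2$. If
$a=0$, this happens for at most half of the sets $J$. Otherwise the triple is of the
first kind. If $a$ meets $\Pi_0$, at most half of the $J$ contain $a$. If $a=P_1$, then
$(\partial_Ja)_t=R(t,J\setminus P_1)$ for $t\in P_1$, and by (i) this determines $J$. So
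at least $n$ sets $J$ satisfy (iii). By Lemma \ref{L:trial}, $u$ is orthogonal to all the
$v_J$ of this triple with probability at most $2^{-c_1h}$.

These events are independent for different triples of the first kind. A vector $u$
which is nonzero on exactly $f\ge1$ of the $B_j$ is tested by at least $f(q-1)/2$ of
them. Its restriction to $\Pi_0\cup\bigcup B_j$ takes at most $2^{q+fh}\cdot8n$ values,
and $\sum_f2^{q+fh}\cdot8n\cdot2^{-2fh}=o(1)$. So, with probability $1-o(1)$, any $u$
orthogonal to all the $v_J$ vanishes on every $B_j$. The triples of the second kind
then show that it vanishes on each $I_j\cup\Pi_0$, since
$2^{c_1h/2}\cdot8n\cdot2^{-c_1h}=o(1)$.
\end{proof}

\begin{prop}\label{P:sparse}
For every $\nu\ge1$ there are $\eta>0$ and $M$ such that the following holds for almost
all $D$. Let $I$ be real with $|I|\le\eta n$, and let $v\subseteq I$ satisfy
$\delta_Iv=0$ and $v\cap\Pi\ne\emptyset$. Then $[v,I]\in\Mb$ is congruent modulo $\Mb^\nu$
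to a sum of at most $M$ elements $[v_J,J]$ with $J$ regular.
\end{prop}

\begin{proof}
Fix $(I,v)$ and condition on the rows and columns of $R$ indexed by $I$. We may assume
that $\delta_Iv=0$ and that Lemma \ref{L:E} holds for $X=I$ and $q=2$. We show that the
conclusion then fails with probability at most $2^{-c(\nu)n}$, where $c(\nu)>0$ does not
depend on $\eta$. If $\eta$ is small, this can be summed over all pairs $(I,v)$.

Let $\Pi_v=\{t\in\Pi\setminus I:R(v,t)=0\}$, so that $|\Pi_v|\ge n/6$. For $t\in\Pi_v$ put
$w_t=(1,(R_{it})_{i\in I})$. By Lemma \ref{L:E}, the $w_t$ span the hyperplane orthogonal
to $(0,v)$, even after fewer than $n/12$ of them are removed. Let $\mathcal T$ be the
space of sets $T\subseteq\Pi_v$ with $\sum_{t\in T}w_t=0$. For $T\in\mathcal T$, the set
$I+T$ is real and $\delta_{I+T}v=0$.

Choose $2\nu$ disjoint bases among the $w_t$. Enlarge $\nu$ of them to size
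$\lceil n/10\nu\rceil$, and correct each of these by a subset of one of the others. This
gives disjoint sets $Q_1,\dots,Q_\nu\in\mathcal T$, each containing a basis. Choose
$\Pi_0\subseteq\Pi_v$ disjoint from them, with $|\Pi_0|=\lceil2\eta n\rceil$. Put
$Q_A=\sum_{j\in A}Q_j$. By Lemma \ref{L:flat},
$$[v,I]\equiv\sum_{A\ne\emptyset}[v,I+Q_A]\pmod{\Mb^\nu}.$$
So it suffices to treat $[v,I+Q_A]$ for each nonempty $A$.

Split $Q_A$ into halves $P_1,P_2$ of size $h\ge n/20\nu$, such that $P_2$ contains a basis.
Put $X_0=I\cup\Pi_0$ and choose $u$ with $u\cdot v=1$. Choose $s\ge\nu$, depending only on
$\nu$, with
$$2^{(s+1)^\nu}(3/4)^{2^{s-\nu}}\le\tfrac12 .$$
The members of $\mathcal T$ contained in $\Pi_0$ form a space of dimension at least
$\eta n-1$. In it, choose $g=\lfloor c_0h/2^s\rfloor$ subspaces of dimension $s$, any two
of which meet only in $0$. Let $\mathcal J$ consist of the sets $I+Q_A+T$, where $T$ is a
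nonzero member of one of these subspaces.

Outside an event of probability $2^{-ch}$, with $c>0$ absolute, condition (i) holds, and
$0$ and $v$ are the only $z\in U$ for which $R(z,\cdot)$ is constant on $P_2$. Indeed, for
$z\subseteq I$ the latter assertion holds because $P_2$ contains a basis, and for the
other $z$ the function $R(z,\cdot)$ is uniformly random on $P_2$.

Condition (ii) now follows from \eqref{E:P2}: we get $z'\in\{0,v\}$ and $c=0$, and then
$z=0$. As for (iii), the equation $\partial_Ja=u\cap J$ is impossible because
$v\cdot\partial_Ja=0$. If $\partial_Ja=0$ and $a\ne0$, then \eqref{E:P2} gives
$a\setminus o=v$ and $\epsilon(a)=0$. For $l\in v\cap\Pi$, formula \eqref{E:rec} gives
$$(\partial_Ja)_l=R(v,l)+\epsilon(a\setminus l)+R(l,J)=(\delta_Jv)_l+1=1,$$
which is a contradiction.

Every regular $J\in\mathcal J$ has $v_J=v$. Say that one of the $g$ subspaces \emph{fails}
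if $[v,I+Q_A]$ is not congruent modulo $\Mb^\nu$ to a sum of elements $[v,J]$, with $J$
regular and coming from this subspace. In that case, by linear algebra, there is an
$\FF$-valued function $f$ on the subspace with three properties: $f(0)=1$; $f$ vanishes
at the nonzero points which give regular sets; and $f$ has sum zero on every flat of
dimension $\nu$. The last property says that $f$ is a polynomial of degree less than
$\nu$. There are at most $2^{(s+1)^\nu}$ such polynomials, and each nonzero one takes the
value $1$ at no fewer than $2^{s-\nu}$ nonzero points.

For each choice of $g$ such polynomials, apply Lemma \ref{L:trial} to the members of
$\mathcal J$ at which they equal $1$. By the choice of $s$, the probability that all $g$
subspaces fail is at most $2^{1-g}$. This proves the proposition, with $M=2^{\nu+s}$.
\end{proof}

\section{Capitulation in the genus field}
We must pass from the exact kernel vectors of Proposition \ref{P:sparse} to the elements
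$\alpha$ of Corollary \ref{C:crit}. The next lemma shows how to adjoin to a R\'edei matrix
what is in effect a prescribed equation.

\begin{lem}\label{L:twin}
For every $q$ there is $\eta>0$ such that the following holds for almost all $D$. Let
$|X|\le\eta n$, let $\Y\subseteq\FF^X$ be a subspace of dimension at most $q$, and let
$\rho\subseteq X$ satisfy $o\notin X\setminus\rho$. Then there are sets
$\tau\subseteq\theta\subseteq\Pi\setminus X$, with $|\tau|$ odd, $|\theta|$ even and
$|\theta|\le3|X|+3$, such that
$$\delta_{J+\theta}z=\delta_Jz+(z\cdot\rho+\epsilon(z))\theta,\qquad
\delta_{J+\theta}\tau=(J\cap\rho)+\theta,\qquad\delta_{J+\theta}\theta=\theta$$
for all $z,J\in\Y$ with $z\subseteq J$ and $|J\cap\rho|$ even.
\end{lem}

\begin{proof}
If $o\in X$, add $\ee_o$ to $\Y$. Put $\rho'_i=\rho_i+\epsilon_i$ for $i\in X$, so that
$\rho'_o=0$. Consider the $t\in\Pi\setminus X$ for which the vector $(R_{it})_{i\in X}$ lies
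in $\rho'+\Y^\perp$. By Lemma \ref{L:E}, such $t$ exist, and $R(z,\cdot)$ is nonconstant on
them for every $z\in\FF^X\setminus\Y$. So these vectors span $\rho'+\Y^\perp$ affinely.
Hence there is a set $\tau_1\subseteq\Pi\setminus X$ of odd cardinality at most $|X|+1$ with
$$R(i,\tau_1)=\rho'_i\quad(i\in X),\qquad R(z,t)=z\cdot\rho'\quad(z\in\Y,\ t\in\tau_1).$$
Repeat the construction with $X\cup\tau_1$, with $\Y+\langle\tau_1\rangle$, and with $\rho'$
extended by zero. Call the resulting set $\tau$, and put $\theta=\tau_1+\tau$.

For $i\in X$ we have $R(i,\theta)=0$ and, by \eqref{E:rec}, $R(\tau_1,i)=R(\tau,i)=\rho_i$.
For $t\in\theta$, formula \eqref{E:rec} gives $R(t,J)=J\cdot\rho=0$ and
$R(\theta,t)+R(t,\theta)=1$. The first and third identities follow. Next,
$R(\tau_1,t)=0$ for $t\in\tau$, while for $t\in\tau_1$ we have $R(t,\tau)=0$ and
$R(\tau_1,t)+R(t,\tau_1)=0$. Therefore $\delta_{J+\theta}\tau_1=J\cap\rho$, which gives the
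second identity.
\end{proof}

\begin{prop}\label{P:mod2}
For all $\nu\ge1$ and $m$ there is $M$ such that the following holds for almost all $D$.
Let $\zeta\in\Mb$ be supported on at most $m$ real sets, and suppose that
$\delta\zeta\in\Mb^{\nu-1}$. Then $\zeta$ is congruent modulo $\Mb^\nu$ to a sum of at most
$M$ elements $[v_J,J]$ with $J$ regular.
\end{prop}

\begin{proof}
Write $\zeta\sim\zeta'$ if $\zeta+\zeta'$ is congruent modulo $\Mb^\nu$ to a sum of a bounded
number of elements $[v_J,J]$. Here \emph{bounded} means bounded in terms of $\nu$ and $m$.
We shall combine only a bounded number of these relations.

Call a set \emph{small} if it has at most $\eta_1n$ elements. Call a flat small if the
union of its members is small. We also allow $O_\nu(1)$ further elements to be added to a
small set. All the sets to which we apply Lemma \ref{L:twin} or Proposition
\ref{P:sparse} will have $O_\nu(\eta_1n)$ elements, and all the spaces $\Y$ will have
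dimension $O_\nu(1)$. So these results apply if $\eta_1=\eta_1(\nu)$ is small enough.

\smallskip\noindent\emph{Step 1: probes.}
Let $I$ be real. Start with $X\supseteq I$, with $\Y\ni I$, and with $\rho$ as in Lemma
\ref{L:twin} such that $\gamma=I\cap\rho$ has even cardinality. Apply the lemma $\nu+1$
times with this same $\rho$. After each application, add the new set $\theta_a$ to $X$,
and add $\tau_a$ and $\theta_a$ to $\Y$. We call the result a \emph{probe} at $I$ with
\emph{label} $\gamma$. With $\theta_A=\sum_{a\in A}\theta_a$, its \emph{value} is
$$\sum_{\emptyset\ne A\subseteq\{1,\dots,\nu+1\}}[\tau_{\min A},I+\theta_A].$$
The possible labels are the sets $\gamma\subseteq I$ of even cardinality with
$o\notin I\setminus\gamma$.

Build $r$ probes at $I$ in succession, where $1\le r\le4$, with labels
$\gamma_1,\dots,\gamma_r$. Assume that the $X$ and $\Y$ of each probe contain the sets
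$\tau,\theta$ of the earlier ones, and that its $\rho$ is disjoint from those sets. Let
$z\subseteq I$ lie in all the spaces $\Y$. We claim that
\begin{equation}\label{E:key}
\text{if }\ \delta_Iz=\gamma_1+\dots+\gamma_r,\ \text{ then the sum of the $r$ values is }
\sim[z,I].
\end{equation}
For nonempty sets $A_1,\dots,A_r$, put $J=I+\sum_j\theta_{j,A_j}$ and
$b_j=z\cdot\gamma_j+\epsilon(z)$. Adjoin the sets $\theta$ occurring in $J$ one at a time, in
the order of their construction. Lemma \ref{L:twin} shows that $\delta_J$ fixes each of
them, and that
$$\delta_Jz=\delta_Iz+\sum_jb_j\theta_{j,A_j},\qquad
\delta_J\tau_{j,\min A_j}=\gamma_j+\sum_{j'\ge j}\theta_{j',A_{j'}}.$$
Therefore $\delta_J$ kills
$$v=z+\sum_j\tau_{j,\min A_j}+\sum_j(b_j+j)\theta_{j,A_j}.$$
This vector meets $\Pi$, so $[v,J]\sim0$ by Proposition \ref{P:sparse}.

Now sum over $A_1,\dots,A_r$, and use the fact that flats of dimension at least $\nu$
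contribute elements of $\Mb^\nu$. The terms in $z$ give $[z,I]$. The terms in
$\tau_{j,\min A_j}$ give the value of the $j$-th probe. The terms in a fixed
$\theta_{j,a}$ give a multiple of $\sum_{A\ni a}[\theta_{j,a},I+\theta_{j,A}]\in\Mb^\nu$.
This proves \eqref{E:key}.

\smallskip\noindent\emph{Step 2: a left inverse of $\delta_I$.}
Let $I$ be small and real. Two probes at $I$ which start from small sets and have the same
label have equivalent values. To see this, compare each of them with a third probe, built
after both, by means of \eqref{E:key} with $z=0$. For each label $\gamma$, let
$s(\gamma,I)$ be the value of one such probe.

If $o\in I$, fix a label $\gamma_0$. For $\gamma$ of even cardinality with $o\notin\gamma$,
put $s(\gamma,I)=s(\gamma+\gamma_0,I)+s(\gamma_0,I)$. Then \eqref{E:key} gives
\begin{equation}\label{E:s}
s(\gamma+\gamma',I)\sim s(\gamma,I)+s(\gamma',I),\qquad s(\delta_Iz,I)\sim[z,I]
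\end{equation}
for all $z\subseteq I$ and all $\gamma,\gamma'\subseteq I$ of even cardinality.

\smallskip\noindent\emph{Step 3: dependence on $I$.}
Let $\Psi$ be a small flat of real sets, of dimension $\nu$ and with union $X$. Let
$\rho\subseteq X$ be such that $|J\cap\rho|$ is even for all $J\in\Psi$. We claim that
\begin{equation}\label{E:psi}
\sum_{J\in\Psi}s(J\cap\rho,J)\sim0 .
\end{equation}
If $o\notin X\setminus\rho$, take $\Y\supseteq\Psi$. One probe then serves for all
$J\in\Psi$, and the sum is equivalent to $\sum_A[\tau_{\min A},\Psi+\theta_A]\in\Mb^\nu$.

If $o\in X\setminus\rho$, choose a set $B$ of $\nu$ indices $b\notin X$ with $\epsilon_b=0$.
For $J\in\Psi$ containing $o$, the set $J\cap\rho$ is a sum of two labels. So the first case
gives $s(J\cap\rho,J)\sim\sum_{\emptyset\ne A\subseteq B}s(J\cap\rho,J+A)$. The number of
nonempty $A$ is odd, so we may replace $\Psi$ by the flats
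$\Psi_A=\{J+1_{o\in J}A:J\in\Psi\}$. Take $b\in A$. The first case applies on $\Psi_A$ to
the two sets $\rho+\{o,b\}$ and $\{o,b\}$, and adding the two relations gives
\eqref{E:psi}.

Next let $\Phi$ be a small flat of real sets, of dimension $\nu-1$ or $\nu$. Let $\gamma$ be
a set of even cardinality contained in all its members. Then
\begin{equation}\label{E:phi}
\sum_{J\in\Phi}s(\gamma,J)\sim0 .
\end{equation}
Indeed, we may assume that $\dim\Phi=\nu-1$ and $\gamma\ne\emptyset$. Let $T=\gamma$ if
$\gamma$ is real. Otherwise let $T=\gamma\cup\{t\}$, where $t\in\Pi$ lies in no member of
$\Phi$. The members of $\Phi+T$ are disjoint from $\gamma$, and $s(0,J)\sim0$. So
\eqref{E:phi} follows from \eqref{E:psi}, with $\Psi=\Phi\cup(\Phi+T)$ and $\rho=\gamma$.

To remove the parity condition on $\gamma$, fix a set $B_0$ of $\nu$ indices $b$ with
$\epsilon_b=0$. For arbitrary $\gamma\subseteq I$ put
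$$\sigma(\gamma,I)=\sum_{\emptyset\ne A\subseteq B_0}
s\bigl(\gamma+|\gamma|\,\ee_{\min A},\,I\cup A\bigr).$$
The map $(I,A)\mapsto I\cup A$ is affine in each variable. An affine map sends a flat either
bijectively onto a flat, or onto a set each point of which is covered an even number of
times. Hence \eqref{E:phi} shows that $\sigma(\gamma,I)\sim s(\gamma,I)$ when $|\gamma|$ is
even. It also follows that $\sigma$ satisfies \eqref{E:s} and \eqref{E:phi} for sets
$\gamma,\gamma'$ of any cardinality.

\smallskip\noindent\emph{Step 4: conclusion.}
Partition $V$ into a bounded number of blocks with at most $\eta_1n/(\nu+2)$ elements, so
that each set in the support of $\zeta$ is a union of blocks. For a block $P$, consider the
flat of real unions of blocks which contain $P$, if it is nonempty. If some block other than
$P$ is not real, fix one and call it $Q$. The blocks other than $P$ and $Q$ give affine
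coordinates on this flat. Thus the flats $\Phi_{P,B}$ of Lemma \ref{L:flat} are indexed by
sets $B$ of such blocks, and the union of the members of $\Phi_{P,B}$ consists of at most
$|B|+2$ blocks.

Expand $\zeta$ in these bases and delete the terms with $|B|\ge\nu$. We obtain
$\zeta_1=\sum[z_J,J]\equiv\zeta\pmod{\Mb^\nu}$, where each $J$ is a union of at most $\nu+1$
blocks. By \eqref{E:shift}, $\delta\zeta_1\in\Mb^{\nu-1}$. Lemma \ref{L:flat} therefore gives
$$\delta\zeta_1=\sum_P\ \sum_{\nu-1\le|B|\le\nu}[\gamma_{P,B},\Phi_{P,B}],\qquad
\gamma_{P,B}\subseteq P.$$
All these flats are small. By \eqref{E:s} and \eqref{E:phi} for $\sigma$,
\[\zeta\sim\sum_J\sigma(\delta_Jz_J,J)\sim
\sum_{P,B}\ \sum_{J\in\Phi_{P,B}}\sigma(\gamma_{P,B},J)\sim0 .\qedhere\]
\end{proof}

\begin{prop}\label{P:adic}
For all $\nu,m\ge0$ there is $M$ such that the following holds for almost all $D$. Let
$F\subseteq\Omega^+$ have degree at most $2^m$, and let $\alpha\in\M_F$ satisfy
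$\delta\alpha\in\M^{\nu-1}$. Then $\alpha\in(\M_L\cap\ker\delta)+\M^\nu$ for some field $L$ of
degree at most $2^M$ with $F\subseteq L\subseteq\Omega^+$.
\end{prop}

\begin{proof}
We use induction on $\nu$, for all $m$ at once. The case $\nu=0$ is trivial. For $\nu\geq1$,
apply Proposition \ref{P:mod2} to the reduction of $\alpha$. Lift the elements $[v_J,J]$ to
$\ker\delta$, and lift the element of $\Mb^\nu$ by Lemma \ref{L:flat}. This gives
$$\alpha=\alpha_0+\varphi+2\alpha',\qquad\delta\alpha_0=0,\qquad\varphi\in\M^\nu,$$
where all the terms lie in $\M_{F'}$ for a real field $F'\supseteq F$ of bounded degree. By
\eqref{E:shift} we have $2\delta\alpha'\in\M^{\nu-1}$, so $\delta\alpha'\in\M^{\nu-2}$. Now
apply the induction hypothesis to $\alpha'$, and note that $2\M^{\nu-1}\subseteq\M^\nu$.
\end{proof}

\begin{thm}\label{T:bounded}
For all $m$ and $e$ there is $M$ such that the following holds for almost all $D$. Let $F$ be
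any subfield of $\Omega$ of degree at most $2^m$, and let $\fa$ be any ideal of $F$ such that
$\fa^{2^e}$ is principal.
\begin{enumerate}
\item[(i)] If $F$ is real, then $\fa$ has a totally positive generator in a subfield of
$\Omega^+$ of degree at most $2^M$.
\item[(ii)] If $F$ is imaginary, then $\fa$ becomes principal in $\Omega$ if and only if
$\fa/\bar\fa$ has a generator $\beta\in\Omega$ with $\beta\bar\beta=1$. In that case $\fa$
becomes principal in a subfield of $\Omega$ of degree at most $2^M$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The narrow class of $\fa$ has order dividing $2^{e+1}$. Combine Corollary \ref{C:crit}
with Proposition \ref{P:adic}.

(ii) If $\fa=(\gamma)$ in $\Omega$, take $\beta=\gamma/\bar\gamma$. Conversely, let $\beta$ be
given. For $g\in\Gal(\Omega/F)$, the quotient $g\beta/\beta$ is a unit all of whose conjugates
have absolute value $1$. It is therefore a root of unity of $\Omega$, and its order divides
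$24$. So $[F(\beta):F]\le24$.

Put $F'=F(\beta,\sqrt{d_t},\sqrt{d_{t'}})$, where $t,t'\in\Pi$ are distinct, and let $F''$ be
its maximal real subfield. Complex conjugation moves both $\sqrt{d_t}$ and $\sqrt{d_{t'}}$,
so it lies in no inertia group of a finite prime. Hence $F'/F''$ is unramified at the finite
primes. By Hilbert's Theorem 90, $\beta=\gamma/\bar\gamma$ for some $\gamma\in F'$. The ideal
$\gamma^{-1}\fa$ of $F'$ is invariant under conjugation, so it comes from an ideal
$\mathfrak b$ of $F''$. Taking norms, we see that $\mathfrak b^{2^{e+1}}$ is principal. Now
apply (i) to $\mathfrak b$.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of the main theorem]
Let $\varepsilon>0$. The kernel of $C_\kk^+\to C_\kk$ has order at most $2$. So, by Theorem
\ref{T:smith}, there is an integer $e$ such that $(C^+_{\kk,2})^2$ has order at most $2^e$
outside a set of upper density at most $\varepsilon$. Since $\varepsilon$ is arbitrary, it is
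enough to prove (1), (2) and (3) for almost all the fields which satisfy this bound.

We first prove (1). A class which capitulates in $\kk^*$ has order dividing $[\kk^*:\kk]$, so
$\kappa\subseteq C_{\kk,2}$. The exponent of $C_{\kk,2}$ divides $2^{e+1}$, and Theorem
\ref{T:bounded}(i) gives the other inclusion.

We next prove (2). Let $\fa^4$ be principal. The class of $\fa/\bar\fa$ is that of $\fa^2$,
and it has order at most $2$. By genus theory, $\fa/\bar\fa=(\beta_0)\mathfrak d$, where
$\mathfrak d$ is a product of ramified primes. In $\Omega$, the prime above $p_i$ is generated
by $\sqrt{\pm p_i}$, or by $1+\sqrt{-1}$ if $i=o$. So $\mathfrak d=(\beta_1)$ with
$\beta_1\bar\beta_1=N\mathfrak d$, and $\beta=\beta_0\beta_1$ satisfies $\beta\bar\beta=1$. By
Theorem \ref{T:bounded}(ii), $\fa$ becomes principal in a subfield of $\Omega$ of bounded
degree. Since $\Omega\subseteq\QQ(\zeta_{|D|})$, Proposition \ref{P:SW} completes the proof of
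(2).

For (3), let $\CC$ be as in Proposition \ref{P:span}, and put
$L_0=\kk(\sqrt{d_J}:J\in\CC)\subseteq\kk^*$. Apply Corollary \ref{C:crit} to a narrow class of
$\kk$ of order $2$. Then $\nu=1$ and $\alpha=[z,V]$ for some $z$. Now $\sum[z_J,J]$ lies in
$\M^1$ exactly when $\sum z_J\equiv0\bmod2$. Modulo $2$, the vector $z$ is a sum of vectors
$v_J$ with $J\in\CC$ regular, and each $v_J$ lifts to $\ker\delta_J$. Hence $C_\kk^+[2]$
capitulates in $L_0$.

The group $\kappa$ is generated by the image of $C_\kk^+[2]$ and at most $e$ further classes.
By Theorem \ref{T:bounded}, each of these capitulates in a subfield of $\kk^*$ whose degree is
bounded in terms of $e$. Let $L$ be the compositum of these fields with $L_0$. Then
$[L:\kk]\ll_en$, and $n\sim\log\log|D|$ for almost all $D$. This gives the upper bound.

For the lower bound, suppose that $\kappa$ capitulates in an extension $L'$ with
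$[L':\QQ]=N$. The ramified primes of $\kk$ become principal in $L'$, so each $p_i$ is a unit
times a square in $L'$. The $p_i$ span a subspace of $L'^\times/L'^{\times2}$ of dimension at
least $n-\log_2N$. By Dirichlet's theorem, the units span a subspace of dimension at most
$N$. So $N+\log_2N\ge n$, and $[L':\kk]\ge(\frac12-o(1))n$.

Finally we prove (4). We have $\kappa=C_{\kk,2}$ for almost all real fields, and for almost
all imaginary fields of $8$-rank $0$. By Theorem \ref{T:smith}, the latter have density
$$\omega_\infty\sum_{r\ge0}2^{-r^2}/\omega_r=0.6274\ldots$$
among the imaginary quadratic fields. Let $H$ be the maximal subextension of $\kk^{(1)}/\kk$
of odd degree. The classes of odd order capitulate in $H$, because they capitulate in
$\kk^{(1)}$ and $[\kk^{(1)}:H]$ is a power of $2$. Take $L$ as in (3), with
$\xi(D)=\log\log|D|$. Then all classes capitulate in $HL$, and
\[[\kk^{(1)}:HL]=\frac{|C_{\kk,2}|}{[L:\kk]}\ge\frac{2^{n-2}}{(\log\log|D|)^2}
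=(\log|D|)^{\log2-o(1)}.\qedhere\]
\end{proof}

\begin{cor}\label{C:dir}
For almost all odd squarefree integers $d$, the following holds. An ideal $\fa$ of
$F=\QQ(\sqrt d,\sqrt{-1})$ becomes principal in the absolute genus field $F^*$ of $F$ if and
only if its class has $2$-power order and $\fa/\bar\fa$ has a generator $\beta\in F^*$ with
$\beta\bar\beta=1$.
\end{cor}

\begin{proof}
Choose the sign of $d$ so that $d\equiv3\bmod4$. Then $F^*$ is the field $\Omega$ attached to
$D=4d$, and these discriminants have positive density. The square of a class of $F$ is the
product of its norms to the three quadratic subfields. By Theorem \ref{T:smith}, the exponent
of $C_{F,2}$ is therefore bounded outside a set of arbitrarily small density. The result now
follows from Theorem \ref{T:bounded}(ii).
\end{proof}

\end{document}
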